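\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\RG}{RG}
\DeclareMathOperator{\successor}{succ}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Ubiquity of countable graphs of bounded tree-width}
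\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is ubiquitous if every graph with arbitrarily many disjoint $G$-minors has infinitely many. We prove that every countable connected graph of bounded tree-width is ubiquitous, which was previously known for locally finite graphs. More generally, a countable connected graph without a half-grid minor is ubiquitous if its rooted connected subgraphs are well-quasi-ordered by minors. We also show that trees of all cardinalities are ubiquitous, answering a question of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen.

In the opposite direction, we show that any infinite minor-antichain of countable graphs would give rise to a countable connected graph that is not ubiquitous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ubiquity}

The study of ubiquity begins with a theorem of Halin \cite{Halin}:

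\begin{thm}
A graph that contains $n$ disjoint rays for every $n\in\NN$ contains infinitely many disjoint rays.
\end{thm}

To ask for theorems of this kind about other graphs, one has to choose a containment relation. We work with minors.

\begin{defn}
A graph $G$ is \emph{ubiquitous} if every graph $\Gamma$ that contains $n$ disjoint $G$-minors for all $n\in\NN$ contains infinitely many disjoint $G$-minors.
\end{defn}

Andreae's Ubiquity Conjecture \cite{A02} states that all locally finite connected graphs are ubiquitous. No countable connected counterexample is known either. There is an uncountable graph that is not ubiquitous \cite{A02}, and Carmesin \cite{Carmesin} found one that is the disjoint union of a finite graph and a ray.

Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen wrote a series of papers \cite{UI,UII,UIII} with the declared aim of proving ubiquity for all graphs of bounded tree-width. Taking Carmesin's example into account, their problem reads:

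\begin{problem}\label{prob:tw}
Is every connected graph of bounded tree-width ubiquitous?
\end{problem}

Extending work of Andreae \cite{A13}, they gave a positive answer for locally finite graphs \cite{UIII}. Among graphs with vertices of infinite degree, they proved ubiquity for the connected minors of the half-grid, which include the countable trees, and for a ray completely joined to finitely many further vertices \cite{UII}. We solve Problem \ref{prob:tw} for all countable graphs:

\begin{restatable}{thm}{thmtw}\label{thm:tw}
Every countable connected graph of bounded tree-width is ubiquitous.
\end{restatable}

This is a special case of our main result. Call a graph $G$ \emph{rooted-wqo} if, for every $a\in\NN$, the connected subgraphs of $G$ with $a$ distinguished vertices are well-quasi-ordered (wqo) by rooted minors.

\begin{restatable}{thm}{thmmain}\label{thm:main}
Let $G$ be a countable connected graph that has no half-grid minor and is rooted-wqo. Then $G$ is ubiquitous.
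\end{restatable}

\subsection{Uncountable trees}

All trees are ubiquitous with respect to topological minors \cite{UI}. The corresponding statement for minors was announced in \cite{UI} for a later paper, but it is recorded as an open question in \cite{UII}, and we know of no published proof. It turns out to have a short one.

\begin{restatable}{thm}{thmtrees}\label{thm:trees}
Every tree, of any cardinality, is ubiquitous.
\end{restatable}

For uncountable graphs in general, we leave Problem \ref{prob:tw} open.

\subsection{Ubiquity and antichains}

Thomas \cite{Thomas} conjectured that the countable graphs are wqo by minors. It is not known whether they contain an infinite antichain. Our last result explains why a wqo assumption appears in Theorem \ref{thm:main}.

\begin{restatable}{thm}{thmanti}\label{thm:anti}
Let $\cA$ be an infinite minor-antichain of $2$-connected non-planar graphs. Then there is a non-ubiquitous graph that arises from a ray by attaching finitely many graphs from $\cA$ to each vertex, each by a single edge.
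\end{restatable}

\begin{restatable}{cor}{coranti}\label{cor:anti}
If all countable connected graphs are ubiquitous, then there is no infinite minor-antichain of countable graphs. If the Ubiquity Conjecture holds, then there is no infinite minor-antichain of $2$-connected non-planar locally finite graphs, and the Graph Minor Theorem follows.
\end{restatable}

\subsection{Comparing the methods}

The proof of Theorem \ref{thm:main} follows the scheme by which Krill \cite{Krill} establishes Erd\H{o}s-P\'osa properties of infinite graphs, and which has its origin in \cite{UI}. Well-quasi-ordering yields a finite part of $G$ outside which every branch is repeated infinitely often. One then grows many disjoint partial copies of $G$ at once, a \emph{horde}, and realises each missing branch by one of its repetitions.

Krill deduces ubiquity results for subgraphs and topological minors of rayless graphs. He also shows that the relevant Erd\H{o}s-P\'osa property fails for minors, already for $K_{1,\aleph_0}$. The reason is that a branch set can be infinite, so that the repetitions are spread along a ray. In our hordes, the unfinished parts of $G$ are therefore attached to rays.

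To handle these rays we use the linking lemmas of \cite{UI}, the ray graphs and pebbling arguments of \cite{UII}, and self-similarity along rays and the transition boxes of \cite{UIII}. The main new step is Lemma \ref{lem:split}. It shows that boundedly many rays in the infinite branch sets suffice to reach the repetitions, and it controls how different parts of $G$ share these rays.

\section{Preliminaries}

We follow the notation of \cite{Diestel} and write $\NN=\{1,2,\dots\}$. A set of vertices is \emph{connected} if it induces a connected graph. ``Almost all'' means all but finitely many.

\subsection{Minors}

A \emph{model} $H$ of a graph $F$ in $\Gamma$ consists of disjoint trees $H(v)\subseteq\Gamma$ for $v\in V(F)$ and one $H(u)$--$H(v)$ edge for every edge $uv$ of $F$. We also regard $H$ as a subgraph of $\Gamma$, and write $H(U)$ for the part of $H$ that models $F[U]$. For graphs with distinct roots $y_1,\dots,y_a$ and $y'_1,\dots,y'_a$, we write $(F;y_1,\dots,y_a)\preccurlyeq(F';y'_1,\dots,y'_a)$ if $F$ has a model $H$ in $F'$ with $y'_i\in H(y_i)$ for all $i$. This is the \emph{rooted minor} relation.

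\begin{lemma}[{\cite[Lemmas 1 and 3]{Oporowski}}]\label{lem:opo}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Adding to each of $F$ and $F'$ a new vertex adjacent to all other vertices does not change whether $F$ is a minor of $F'$.
\item If $H$ is a model of $F$ in $F'$ and $A$ is a block of $F$, then there is a block $B$ of $F'$ such that the sets $V(H(v))\cap V(B)$ for $v\in V(A)$ are the branch sets of an $A$-minor in $B$.
\end{enumerate}
\end{lemma}

\subsection{Well-quasi-orders}

We use three standard facts about a wqo set.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Almost all elements lie below infinitely many elements.
\item\label{W2} The set is a finite union of \emph{ideals}, that is, of down-closed directed subsets.
\item\label{W3} There is a finite subset such that every element lies above one of its members.
\end{enumerate}

\subsection{Tree-decompositions}

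Let $(T,(V_t)_{t\in T})$ be a tree-decomposition of $G$, where $T$ is rooted. For a node $s$ with predecessor $t$ let $Y_s:=V_s\cap V_t$, and for the root $s$ let $Y_s:=\emptyset$. Put $C_s:=\bigcup_{u\geq s}V_u\setminus Y_s$, and write $\successor(s)$ for the set of successors of $s$. Then $C_s$ is the disjoint union of $V_s\setminus Y_s$ and the sets $C_u$ for $u\in\successor(s)$, and there are no edges between the latter. Along any ray starting at the root, the sets $C_s$ have empty intersection.

Albrechtsen, Jacobs, Knappe and Pitz proved:

\begin{thm}[{\cite[Theorem 1 and Section 1.2]{AJKP}}]\label{thm:td}
Every graph without a half-grid minor has a rooted tree-decomposition into finite parts such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} for every non-root node $s$, the set $C_s$ is non-empty and connected, and $N(C_s)=Y_s$,
\item\label{T2} for non-root nodes $s<s'$ there are $\min\{|Y_u|:s\leq u\leq s'\}$ disjoint $Y_s$--$Y_{s'}$ paths,
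\item\label{T3} $\liminf|Y_s|$ is finite along every ray starting at the root.
\end{enumerate}
\end{thm}

\section{Trees and graphs of bounded tree-width}

\thmtrees*

\begin{proof}
Let $G$ be a tree, and fix $n$ disjoint models of $G$ in $\Gamma$ for every $n\in\NN$. Each of these models is itself a tree. By Nash-Williams' theorem \cite{NW}, trees of arbitrary cardinality are wqo by topological minors. So by \ref{W3} there are finitely many of our models, $H_1,\dots,H_k$ say, such that each of our models contains a subdivision of some $H_i$.

By the pigeonhole principle there is an $i$ such that $\Gamma$ contains arbitrarily many disjoint subdivisions of $H_i$. The main theorem of \cite{UI} says that, since $H_i$ is a tree, $\Gamma$ then contains infinitely many disjoint subdivisions of $H_i$. Each of them has $G$ as a minor.
\end{proof}

Thomas \cite{Thomas} showed that, for every $k$, the graphs of tree-width at most $k$ are wqo by minors. The rooted version is also known; we include a short deduction.

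\begin{prop}\label{prop:rooted}
Every graph of bounded tree-width is rooted-wqo.
\end{prop}

\begin{proof}
Fix $k,a\in\NN$. The graphs $A_i:=K_{k+i,\,k+2a+1-i}$ for $i\leq a$ are $2$-connected and have tree-width greater than $k$. They form a minor-antichain, as they have the same order and different bipartitions. For a connected graph $F$ of tree-width at most $k$ with roots $y_1,\dots,y_a$, let $F^+$ be obtained by identifying each $y_i$ with a vertex of a copy of $A_i$. These graphs have tree-width at most $k+a$. It therefore suffices to show that a model $H$ of $F^+$ in $F'^+$ contains a rooted model of $F$ in $F'$, and we may assume that $|F|\geq2$.

By Lemma \ref{lem:opo}(ii), each tree $H(v)$ with $v\in A_i$ meets the copy of $A_i$ in $F'^+$. Hence it contains exactly one vertex of this copy, and all other trees avoid the copy. Since $y_i$ has a neighbour outside $A_i$, the tree $H(y_i)$ contains the cutvertex $y'_i$. So $H(V(F))$ is a rooted model in $F'$.
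\end{proof}

\section{Constructing non-ubiquitous graphs from antichains}

As in Krill's graphs without the Erd\H{o}s-P\'osa property \cite{Krill}, we use an antichain to restrict where copies of $G$ can lie, and then make the possible copies overlap. The use of a half-plane with non-planar graphs attached to its boundary is taken from \cite{Carmesin}.

\thmanti*

\begin{proof}
We first construct a graph $\Lambda$ in the closed upper half-plane. For each $n\in\NN$ choose disjoint non-trivial closed intervals $I_{n,1}<\dots<I_{n,n}$ in $(n-1,n)$. In $I_{n,j}$ mark points $b^1_{n,j}<\dots<b^{n-1}_{n,j}$, regarded as points of the $x$-axis. Let $\gamma_{n,j}$ be the graph of a piecewise linear function $f_{n,j}$ that is defined from $\min I_{n,j}$ onwards, vanishes on $I_{n,j}$, and is positive afterwards. We require $f_{n,j}>f_{n,j+1}$ wherever both are defined. For $t\geq n$, the part of $\gamma_{n,j}$ above the interval
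\[
J^t_n:=\left(t+\tfrac1n,\;t+1+\tfrac1n\right]
\]
is a \emph{segment} of \emph{level} $t$ and \emph{layer} $n$. We can choose the functions such that
\begin{enumerate}[label=(\arabic*)]
\item\label{overlap} every segment of level $t$ and layer $n$ meets every segment of level $t$ or $t+1$ whose layer is greater than $n$.
\end{enumerate}
Indeed, the two intervals belonging to such a pair of segments share infinitely many points. Pick one such point $x$, a different one for each pair, and prescribe the value $1$ at $x$ for both functions. The chosen points have no accumulation point, and at each of them at most one function of any layer is prescribed. So we can give the other functions of that layer positive values in the correct order and interpolate linearly.

Every bounded part of the plane meets only finitely many linear pieces of our curves. Their union is therefore a locally finite plane graph $\Lambda$, and we include the marked points, the chosen common points and the endpoints of segments among its vertices. From now on we regard segments as finite sets of vertices.

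Let $\Sigma_t$ be the union of the finitely many segments of level $t$, and let $\cD_t$ be the set of all subsets of $\Sigma_t$ that meet each of these segments. Choose distinct graphs $A_{t,D}\in\cA$ for $t\in\NN$ and $D\in\cD_t$, each with a specified vertex. To \emph{attach} $A_{t,D}$ to a vertex $v$ means to join $v$ to the specified vertex of a new copy of $A_{t,D}$. We define:
\begin{itemize}
\item $G$ arises from a ray $v_1v_2\dots$ by attaching every $A_{t,D}$ to $v_t$,
\item $\Gamma$ arises from $\Lambda$ by attaching every $A_{t,D}$ to each vertex of the set $S_{t,D}:=D\cup\{b^t_{n,j}:n>t,\ j\leq n\}$.
\end{itemize}
The ray $\gamma_{n,j}$ can be cut into consecutive paths of which the $t$th contains $b^t_{n,j}$ or a segment of level $t$. This path meets $S_{t,D}$ for all $D\in\cD_t$. Hence $\gamma_{n,1},\dots,\gamma_{n,n}$ extend to $n$ disjoint models of $G$ in $\Gamma$.

Now let $H$ be any model of $G$ in $\Gamma$. Every block of $\Gamma$ is planar or a copy of a graph from $\cA$. By Lemma \ref{lem:opo}(ii), $H$ meets a copy of every $A_{t,D}$. As these copies are attached by bridges, $H\cap\Lambda$ is connected and meets every $S_{t,D}$. If $H$ contains no marked point $b^t_{n,j}$ for some $t$, it follows that $\Sigma_t\setminus V(H)\notin\cD_t$. This means that $H$ contains a whole segment of level $t$.

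Suppose that $\Gamma$ contains infinitely many disjoint models of $G$. At most one of them contains infinitely many marked points, since two paths in the half-plane whose ends alternate on the $x$-axis must meet. Each of the other models contains a segment of level $t$ for almost all $t$. Fix two of these. By \ref{overlap}, for large $t$ all their segments of level $t$ have the same layer $n(t)$, and $n(t+1)\leq n(t)$. So $n(t)$ is eventually equal to some constant $n$.

Add $n$ further such models to the two and let $t$ be large. By \ref{overlap}, each of the $n+2$ models contains a segment of level $t$ and layer $n$. But there are only $n$ such segments, a contradiction.
\end{proof}

\coranti*

\begin{proof}
Applying the operation of Lemma \ref{lem:opo}(i) five times turns any antichain into an antichain of $2$-connected non-planar graphs, and it preserves countability and finiteness. The graph from Theorem \ref{thm:anti} is connected, and it is countable or locally finite if all graphs in $\cA$ are.
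\end{proof}

\section{Proof of the main theorem}

Throughout this section we fix:
\begin{itemize}
\item a countable connected graph $G$ that has no half-grid minor and is rooted-wqo, and
\item a tree-decomposition of $G$ as in Theorem \ref{thm:td}, with tree $T$.
\end{itemize}

\subsection{Recurrent pieces}

The goal of this subsection is Lemma \ref{lem:closure}, our counterpart of the finiteness of the $\aleph_0$-closure in \cite{Krill}. For $D\subseteq V(G)$, let $G_D$ be the graph on $D\cup N(D)$ whose edges are the edges of $G$ with at least one end in $D$.

\begin{defn}[piece]
A set $S$ of nodes of $T$ is a set of \emph{siblings} if it consists of the root alone or of successors of a single node. A \emph{basic piece} is a set $\bigcup_{s\in S}C_s$ for a non-empty set $S$ of siblings. Sets of vertices are \emph{separate} if they are disjoint and no edge joins two of them. A \emph{piece} is a non-empty union of finitely many separate basic pieces.
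\end{defn}

Every piece has a finite neighbourhood, and $V(G)$ is a piece.

\begin{defn}[recurrent]
A basic piece $E$ with $Y:=N(E)\neq\emptyset$ is \emph{recurrent} if there are connected sets $U_1,U_2,\ldots\subseteq E$, called \emph{witnesses}, for which one of the following holds.
\begin{itemize}
\item \emph{Star type.} The $U_n$ are distinct components of $G-Y$ with $N(U_n)=Y$. For every infinite $J\subseteq\NN$, the set $U_J:=\bigcup_{n\in J}U_n$ satisfies $(G_E;(y)_{y\in Y})\preccurlyeq(G_{U_J};(y)_{y\in Y})$.
\item \emph{Ray type.} The $U_n$ are decreasing and have empty intersection. There are disjoint graphs $P_y$ for $y\in Y$, each either the single vertex $y$ or a ray from $y$ whose other vertices lie in $E$, and at least one of them is a ray. For every $n$, the set $N(U_n)$ consists of one vertex $y_n$ from each $P_y$, the vertices of $P_y$ in $U_n$ are precisely those after $y_n$, and $(G_E;(y)_{y\in Y})\preccurlyeq(G_{U_n};(y_n)_{y\in Y})$.
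\end{itemize}
A vertex $y\in Y$ is \emph{moving} if $E$ has ray type and $P_y$ is a ray, and \emph{fixed} otherwise.
\end{defn}

Note that an infinite subsequence of the witnesses is again a sequence of witnesses.

\begin{lemma}\label{lem:star}
Every set $S$ of siblings has a finite subset $S^0$ such that $\bigcup_{s\in S\setminus S^0}C_s$ is a union of finitely many separate recurrent pieces. The set $S^0$ can be chosen to contain any given element of $S$.
\end{lemma}

\begin{proof}
Put the given element into $S^0$ and remove it from $S$. There are only finitely many sets $Y_s$ for $s\in S$, so we may assume that $S$ is infinite and that all $Y_s$ equal the same set $Y$. Then $Y\neq\emptyset$ since $G$ is connected. Order $S$ by the rooted minor relation between the graphs $(G_{C_s};(y)_{y\in Y})$. This is a wqo. By \ref{W1}, after moving finitely many elements to $S^0$, every element of $S$ lies below infinitely many others.

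By \ref{W2}, $S$ is a union of ideals $I_1,\dots,I_k$, none of which can be omitted. Partition $S$ into sets $S_j\subseteq I_j$. Some element of $I_j$ lies in no other of these ideals, and all elements above it lie in $S_j$. Since $I_j$ is countable and directed, $S_j$ thus contains an increasing sequence $s_1,s_2,\dots$ of distinct elements that is cofinal in $I_j$.

For every infinite $J\subseteq\NN$ we can assign distinct indices $n\in J$ to the elements $s\in S_j$ such that $s$ lies below $s_n$. The union of the corresponding rooted models shows that $\bigcup_{s\in S_j}C_s$ is recurrent of star type with witnesses $C_{s_n}$.
\end{proof}

\begin{lemma}\label{lem:ray}
Every ray in $T$ starting at the root contains infinitely many nodes $s$ such that $C_s$ is recurrent of ray type.
\end{lemma}

\begin{proof}
By \ref{T3} there are $a\in\NN$ and nodes $s_1<s_2<\dots$ on the ray with $|Y_{s_i}|=a$ such that $|Y_u|\geq a$ for all nodes $u\geq s_1$ on the ray. By \ref{T2} there are $a$ disjoint $Y_{s_i}$--$Y_{s_{i+1}}$ paths for each $i$. By \ref{T1}, these lie in $C_{s_i}\setminus C_{s_{i+1}}$ apart from their first vertices. So together they form $a$ disjoint paths or rays. After discarding finitely many $s_i$, each of these is a ray or a single vertex.

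Enumerate every $Y_{s_i}$ according to these $a$ graphs and use it as the roots of $G_{C_{s_i}}$. By \ref{W1}, almost all of these rooted graphs are rooted minors of infinitely many later ones. For each such $i$, the corresponding later sets $C_{s_j}$ witness that $C_{s_i}$ has ray type. Here at least one of the $a$ graphs is a ray, since otherwise all $Y_{s_j}$, and hence all $C_{s_j}$, would coincide.
\end{proof}

\begin{lemma}[closure]\label{lem:closure}
For every piece $D$ and every $z\in D$ there is a finite set $Z\subseteq D$ containing $z$ such that $D\setminus Z$ is a union of finitely many separate recurrent pieces.
\end{lemma}

\begin{proof}
We may assume that $D=\bigcup_{s\in S}C_s$ is basic. Whenever we apply Lemma \ref{lem:star}, we put the sibling $s$ with $z\in C_s$, if there is one, into the finite set. Call a node $s$ \emph{terminal} if $C_s$ is recurrent and $z\notin C_s$. Let $S^*$ be the smallest set of nodes that contains $S^0$ and contains $\successor(s)^0$ for each of its non-terminal nodes $s$.

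Every ray starting at the root has infinitely many terminal nodes by Lemma \ref{lem:ray}. So $S^*$ is finite by K\"onig's infinity lemma. Let $Z$ be the union of the sets $V_s\setminus Y_s$ over all non-terminal $s\in S^*$. Then $z\in Z$, and $D\setminus Z$ consists of the sets $C_s$ for terminal $s\in S^*$ and of the recurrent pieces from finitely many applications of Lemma \ref{lem:star}.
\end{proof}

\subsection{Rays in the host graph}

Call a graph \emph{rich} if it contains $n$ disjoint models of $G$ for all $n$. From now on we assume for a contradiction that $\Gamma$ is rich but does not contain infinitely many disjoint models of $G$. We may take $\Gamma$ to be countable. Since $G$ is countable, $\Gamma$ has no $K_{\aleph_0}$ minor.

Deleting finitely many vertices from a rich subgraph of $\Gamma$ leaves a rich graph. Only finitely many of its components contain a model of the connected graph $G$, so one of them is rich. Deleting the vertices of $\Gamma$ one by one, we obtain a decreasing sequence of rich components. Such a sequence determines an end $\eps$ of $\Gamma$, see \cite{DK}. Thus for every finite $X\subseteq V(\Gamma)$, the component $C(X)$ of $\Gamma-X$ in which the $\eps$-rays have their tails is rich.

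Only finitely many vertices dominate $\eps$, as there is no subdivided $K_{\aleph_0}$. We delete them from $\Gamma$. Now every vertex $v$ lies outside $X\cup C(X)$ for some finite set $X$.

\begin{defn}[bounded]
A set of vertices or a subgraph of $\Gamma$ is \emph{bounded} if it avoids $C(X)$ for some finite set $X$.
\end{defn}

Finite sets and finite unions of bounded sets are bounded. The complement of a bounded set is rich and contains a tail of every $\eps$-ray.

\begin{lemma}\label{lem:bounded}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The neighbourhood of a bounded set is bounded.
\item In a rooted tree $B\subseteq\Gamma$, the down-closure of a bounded set is bounded.
\item There is a bounded set $X_0$ that meets every bounded model of $G$.
\item There are arbitrarily many disjoint $\eps$-rays.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This holds for single vertices, since $v\notin X\cup C(X)$ implies that $N(v)$ avoids $C(X)$. If a set avoids $C(X)$, then its neighbours in $C(X)$ lie in $N(X)$.

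(ii) Let $A\subseteq V(B)$ avoid $C(X)$. The down-closure of $X\cap V(B)$ is finite. Every other vertex in the down-closure of $A$ is joined to $A$ in $B-X$, and so lies outside $C(X)$.

(iii) Otherwise we could choose infinitely many disjoint bounded models one after another.

(iv) A model of $G$ that avoids $X_0$ is unbounded. So it contains an infinite set of vertices of which every $C(X)$ contains almost all. Apply the star-comb lemma \cite[Lemma 8.2.2]{Diestel} to this set in the model. The centre of a star would dominate $\eps$. So we obtain a comb, and its spine is an $\eps$-ray.
\end{proof}

\begin{defn}[tuple, ray graph, strip]
A \emph{tuple} is a finite sequence of disjoint $\eps$-rays, and a \emph{subtuple} is a subsequence. The \emph{ray graph} $\RG(\cR)$ of a tuple $\cR$ has the rays of $\cR$ as vertices. Two of them are adjacent if, for every finite set $X$, they are joined by a path that avoids $X$ and the other rays of $\cR$. We call $\cR$ a \emph{strip} if consecutive rays are adjacent.
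\end{defn}

Ray graphs are connected, and they have the following property \cite[Section 3]{UII}:
\begin{enumerate}[label=(R)]
\item\label{R} If $\cS$ is a subtuple of $\cR$, then two rays are adjacent in $\RG(\cS)$ if and only if $\RG(\cR)$ contains a path between them with no inner vertex in $\cS$.
\end{enumerate}
In particular, paths in ray graphs and subtuples of strips are strips. By Lemma \ref{lem:bounded}(iv) and Halin's grid theorem \cite{Halin}, see also \cite[Section 8.2]{Diestel}, we can fix $\eps$-rays $W_1,W_2,\dots$ such that $(W_1,\dots,W_n)$ is a strip for every $n$.

\begin{defn}[transition, standard]
Let $\cR=(R_i)_{i\leq n}$ and $\cS=(S_i)_{i\leq n}$ be tuples and let $X$ be bounded. A \emph{transition from $\cR$ to $\cS$ after $X$} is a tuple $\cT=(T_i)_{i\leq n}$ such that for all $i$:
\begin{itemize}
\item $T_i$ and $R_i$ have a common initial segment that contains $(R_i\cup T_i)\cap X$, and
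\item $T_i$ and $S_i$ have a common tail.
\end{itemize}
Choose such a tail beyond the common initial segment. The \emph{trace} of $\cT$ is the finite set of all vertices on the rays $T_i$ and $S_i$ up to and including the first vertices of these tails.

We write $\cR\sim\cS$ if there is a transition from $\cR$ to $\cS$ after every bounded set. A tuple $\cR$ is \emph{standard} if $\cR\sim(W_1,\dots,W_n)$.
\end{defn}

Suppose that $\cT$ is as above, and that $\cT'$ is a transition from $\cS$ to $\cS'$ after a set containing $X$ and the trace of $\cT$. Following $\cT$ up to the chosen tails and then following $\cT'$ gives a transition from $\cR$ to $\cS'$ after $X$, their \emph{composition}. So $\sim$ is transitive.

\begin{lemma}[{linking, \cite[Lemmas 4.3 and 4.4]{UI}}]\label{lem:link}
Let $\cR$ be a tuple and let $X$ be bounded.
\begin{enumerate}[label=(\roman*)]
\item For every tuple $\cS$ of the same length there is a transition after $X$ from $\cR$ to a reordering of $\cS$.
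\item There is an $N\in\NN$ with the following property. Given $N$ disjoint connected subgraphs of $\Gamma$ and an $\eps$-ray in each, there is a transition after $X$ from $\cR$ to a tuple of some of these rays that avoids one of the $N$ subgraphs.
\end{enumerate}
\end{lemma}

In \cite{UI} the set $X$ is finite. For a set $X$ that avoids $C(X')$, apply their lemmas with $X'$, discarding in (ii) the at most $|X'|$ subgraphs that meet $X'$.

As there are only finitely many reorderings, (i) gives a permutation $\pi$ with $\cS\sim\cR^\pi$. If $\cR\sim\cS$, then $\cR\sim\cR^\pi\sim\cR^{\pi^2}\sim\dots\sim\cR$, and hence $\cS\sim\cR$. So $\sim$ is an equivalence relation, and every tuple has a standard reordering.

Think of a tuple of vertices of a ray graph as a placement of numbered pebbles. Moving a pebble to an unoccupied neighbour gives an equivalent tuple. Consequently:
\begin{enumerate}[label=(P)]
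\item\label{P} Any two subtuples of a strip that have the same length are equivalent. In particular, subtuples of standard tuples are standard.
\end{enumerate}

A vertex of a path is \emph{$k$-deep} if the path has at least $k$ vertices on each side of it. The next lemma is a variant of results in \cite{UII}.

\begin{lemma}\label{lem:rg}
There are $m,b\in\NN$ such that in every ray graph:
\begin{enumerate}[label=(\roman*)]
\item all degrees are at most $m$,
\item a $2m$-deep vertex of a path is adjacent only to its two neighbours on that path,
\item some path contains all but at most $b$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that all tuples are standard. Consider $n$ disjoint finite trees and a tuple of rays, one starting in each tree and otherwise avoiding the trees. We can make a transition to $W_1,\dots,W_n$ that sends any two chosen rays to $W_1$ and $W_2$. This allows us to extend the two corresponding trees so that they become adjacent, and to start a new tree far out on $W_{n+1}$. Repeating this yields a $K_{\aleph_0}$ minor.

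So some tuple is not standard; let $m$ be its length. By Lemma \ref{lem:link}(i), no tuple of length $m$ is equivalent to all its reorderings. Hence $m$ pebbles can never be permuted arbitrarily.

(i) If a vertex had $m+1$ neighbours, then any two pebbles among $m$ placed on these neighbours could be swapped.

(ii) An $m$-deep vertex $v$ of a path has no neighbour $u$ off the path. Otherwise place $m$ pebbles immediately before $v$. Any two consecutive pebbles can be swapped by moving the later pebbles past $v$, parking one of the two on $u$ while the other passes it, and moving everything back.

Now let $R_t$ be $2m$-deep on $R_1\dots R_n$ and adjacent to $R_s$, where $s\geq t+2$, say. If $s-t>m$, then $R_t$ is $m$-deep on $R_1\dots R_{s-1}$, which misses $R_s$. Otherwise $R_t$ is $m$-deep on $R_1\dots R_tR_s\dots R_n$, which misses $R_{t+1}$. Both are impossible.

(iii) Let $P$ be a longest path. By (ii), a shortest path from any other vertex to $P$ ends in one of the first or last $2m$ vertices of $P$. By the maximality of $P$ it has length less than $2m$. So (i) shows that $b:=4m(m+1)^{2m}$ works.
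\end{proof}

We fix $m$ and $b$ for the rest of the paper.

\subsection{Tasks}

A task describes a part of $G$ that is still to be built, together with the rays by which the finished part will reach it. One vertex may use several rays.

\begin{defn}[task]
A \emph{task} is a pair $(D,w)$, where $D\subseteq V(G)$ and $w=(w_1,\dots,w_a)$ lists the vertices of $N(D)$, each at least once. A \emph{model} $H$ of $(D,w)$ consists of:
\begin{itemize}
\item a model of $G[D]$ in $\Gamma$,
\item trees $B_1,\dots,B_a\subseteq\Gamma$, called \emph{ports}, disjoint from this model and from each other,
\item for every edge $vy$ of $G$ with $v\in D$ and $y\in N(D)$, an edge from $H(v)$ to some $B_i$ with $w_i=y$.
\end{itemize}
The \emph{owner} of $H(v)$ is $v$, and the owner of $B_i$ is $w_i$. A tuple $(M_1,\dots,M_a)$ \emph{enters} $H$ if each $M_i$ meets $H$ and its first vertex in $H$ lies in $B_i$.
\end{defn}

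Models of tasks can be composed with rooted minors:
\begin{enumerate}[label=(C)]
\item\label{C} Let $y\mapsto y'$ be a bijection from $N(E)$ to $N(U)$ with $(G_E;(y)_y)\preccurlyeq(G_U;(y')_y)$. Then every model of $(U,(w'_1,\dots,w'_a))$ contains a model of $(E,(w_1,\dots,w_a))$ whose ports contain the respective old ports.
\end{enumerate}
Indeed, replace each vertex in a branch set of the rooted minor by the trees it owns. For $v\in E$ this gives a connected graph. For $y\in N(E)$ it gives a graph in which every component contains a port, and we cover its vertices by disjoint trees extending the ports. A tuple that enters the old model also enters the new one.

The next notion takes the place of suitability in \cite{UI,Krill}. We write $\cL\cM\cR$ for the concatenation of tuples.

\begin{defn}[available]
A task is \emph{$n$-available} if there is a standard strip $\cL\cM\cR$ with $|\cL|=|\cR|=n$ such that, for every bounded set $X$, the tuple $\cM$ enters a model of the task that avoids $X$ and all rays of $\cL$ and $\cR$. It is \emph{available} if it is $n$-available for all $n$.
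\end{defn}

An $(n+1)$-available task is also $n$-available, by \ref{R} and \ref{P}.

\begin{lemma}[splitting a model]\label{lem:split}
For every piece $D$ and every $z\in D$ there are integers $q\geq0$ and $n_0\geq2m$ with the following property. Let $H$ be a model of a task $(D,w)$, with a root chosen in each port. Then there are separate pieces $D_1,\dots,D_k\subseteq D\setminus\{z\}$, where $k\geq0$, a bounded subgraph $H^0\subseteq H$, and a set $\cQ=\cQ_1\cup\dots\cup\cQ_k$ of at most $q$ disjoint $\eps$-rays in $H$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $H^0$ is a model of $(D,w)$, except that the vertices of $D_1\cup\dots\cup D_k$ and their edges are not represented. Its ports contain the respective chosen roots.
\item\label{S2} Each ray in $\cQ$ meets $H^0$ exactly in its first vertex. If we let it inherit the owner of the tree in which it starts, then the set of owners of the rays in $\cQ_j$ is $N(D_j)\neq\emptyset$.
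\item\label{S3} Let $\cN$ be a tuple consisting of $\cQ$ and of rays that avoid $H$. Let $P$ be a path in $\RG(\cN)$ on which all rays of $\cQ$ are $n_0$-deep, and whose subtuples of length at most $q+2n_0$ are standard. Then:
\begin{itemize}
\item each $\cQ_j$ is an interval of $P$, and two of these intervals share at most one ray, which is an end of both,
\item each task $(D_j,w^j)$ is available, where $w^j$ lists the owners of the rays of $\cQ_j$ in the order of $P$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ and the finite set $\cE$ of recurrent pieces be given by Lemma \ref{lem:closure}, and put $q:=\sum_{E\in\cE}(|N(E)|+m+1)$. There are only finitely many tasks $(D',w')$ such that $D'$ is a union of members of $\cE$ and $w'$ has length at most $q$. Choose $n_0\geq2m$ so large that each of them is available if it is $n_0$-available.

Now let $H$ be given. Choose a root in each tree $H(v)$ with $v\in Z$, and let $B$ be the rooted forest consisting of these trees and the ports. It has finitely many components. Note that $N(E)\subseteq Z\cup N(D)$ for all $E\in\cE$.

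Let $E\in\cE$ have witnesses $U_n$. Call $E$ \emph{settled} if some bounded set contains infinitely many of the graphs $H(U_n)$, and \emph{escaping} otherwise. These graphs are connected, and every finite set $X$ is avoided by almost all of them. So if $E$ is escaping, almost all of them lie in $C(X)$. In other words, every bounded set is then avoided by almost all $H(U_n)$.

\medskip\noindent\textit{Settled pieces.}
If $E$ has star type, choose an infinite $J$ such that $H(U_J)$ is bounded and let $U:=U_J$. If $E$ has ray type, choose $n$ such that $H(U_n)$ is bounded and $y_n\neq y$ for all moving $y$, and let $U:=U_n$.

We add ports to $H(U)$. For fixed $y$, we take the components of $B$ owned by $y$. For moving $y$, we take the component of $B$ incident with the edge of $H$ that represents the first edge of $P_y$, together with the edges and trees of $H$ that represent the rest of $P_y$ up to $y_n$. Now prune each port to its root and the down-closure of the vertices at which it is joined to $H(U)$. The result is bounded by Lemma \ref{lem:bounded}(i) and (ii).

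By \ref{C} we obtain a bounded model of a task for $E$. Each of its ports consists of a rooted subtree of a component of $B$ with the same owner, extended into $H(E)$, and its other trees lie in $H(E)$.

\medskip\noindent\textit{Rays for escaping pieces.}
Let $E$ be escaping. For every moving $y$, take the ray in $H$ that starts at a root of $B$, leaves $B$ by the edge representing the first edge of $P_y$, and then follows the trees and edges representing $P_y$. It has a tail in every $H(U_n)$ and so is an $\eps$-ray. We call these the \emph{private rays} of $E$.

Let $A_n$ be the set of those vertices in components of $B$ owned by fixed vertices of $E$ that are joined to $H(U_n)$ by an edge of $H$. By Lemma \ref{lem:bounded}(i), every bounded set is avoided by almost all $A_n$. Let $\hat A_n$ be the down-closure of $A_n$ in $B$. As $B$ is countable, we can pass to a subsequence of the witnesses such that every vertex lies in almost all or in only finitely many $\hat A_n$. Let $B_\infty$ be the down-closed set of vertices of the first kind.

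We claim that, for every $h$, the set $B_\infty$ has finitely many vertices of height at most $h$, and that for almost all $n$ these are exactly the vertices of $\hat A_n$ of height at most $h$. This is clear for $h=0$. For the induction step, let $v\in B_\infty$ have height $h$, and choose a finite $X$ with $v\notin X\cup C(X)$. The vertex $v$ and all branches of $B$ above $v$ that avoid $X$ together form a bounded set, which almost all $A_n$ avoid. Only finitely many branches above $v$ remain. This proves the claim, and it shows that $v$ has a successor in $B_\infty$.

Hence $B_\infty$ is a union of rays starting at roots of $B$. We call all such rays in $B_\infty$ the \emph{limit rays} of $E$. Every fixed $y$ has a neighbour in every $U_n$, so some limit ray lies in a tree owned by $y$. For a limit ray $R$, let $R^h$ be the subtree of $B$ formed by the vertex of $R$ at height $h$ and all vertices above it. The claim gives:
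\begin{enumerate}[label=(\arabic*)]
\item\label{attach} For every $h$ and almost all $n$, the set $A_n$ lies in the union of the trees $R^h$ and meets each of them.
\end{enumerate}
Given a finite set $X$, the tree $R^h$ avoids $X$ for large $h$. It then lies in $C(X)$, because almost all $A_n$ do. So $R$ is an $\eps$-ray, and every bounded set is avoided by $R^h$ for large $h$.

Any finitely many limit rays have disjoint tails. By \ref{attach}, the ray graph of these tails is complete: we can join $R$ to $R'$ through $R^h$, $H(U_n)$ and $R'^h$ for large $h$ and $n$. By Lemma \ref{lem:rg}(i), $E$ thus has at most $m+1$ limit rays.

\medskip\noindent\textit{Definition of $H^0$, $\cQ$ and the $D_j$.}
Take the union of the following bounded graphs:
\begin{itemize}
\item the models found for the settled pieces,
\item the roots of $B$,
\item the finitely many edges of $H$ between components of $B$, with the down-closures of their ends.
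\end{itemize}
Add to this an initial segment of every private or limit ray. Choose these segments so long that the remaining tails of distinct rays are disjoint and meet the resulting graph $H^0$ only in their first vertices. Let $\cQ$ be the set of these tails.

We regard every initial segment, and every port of a settled piece, as part of the tree of $H^0$ that contains its root. This is consistent because all these trees meet $B$ in rooted subtrees, and the graphs $H(E)$ are disjoint from $B$ and from each other. Group the escaping pieces according to their sets of private and limit rays. Let $D_j$ be the union of the $j$th group and $\cQ_j\subseteq\cQ$ its set of tails. Then \ref{S1} and \ref{S2} hold. The sets $\cQ_j$ are distinct, and a private ray belongs to only one piece. In particular, a piece of ray type is alone in its group.

\medskip\noindent\textit{Proof of \ref{S3}.}
Let $E\subseteq D_j$ be escaping; we no longer distinguish its rays from their tails in $\cQ$. For large $h$ and $n$, the tree $R^h$ meets no ray of $\cN$ other than $R$, and $H(U_n)$ meets none other than the private rays of $E$.

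If $E$ has star type, its rays are therefore pairwise adjacent in $\RG(\cN)$ by \ref{attach}. By Lemma \ref{lem:rg}(ii), $\cQ_j$ consists of one ray or of two consecutive rays of $P$. If $E$ has ray type, the connected graphs $H(U_n)$ show that its private rays induce a connected subgraph of $\RG(\cN)$. By \ref{attach}, each of its limit rays is adjacent to a private ray. So in both cases $\cQ_j$ is an interval of $P$ whose inner rays are private. Two of these intervals can share only rays that are ends of both. As the intervals are distinct, they share at most one.

Finally, let $X$ be bounded, and choose first $h$ and then $n$ large. If $E$ has ray type, consider $H(U_n)$ with the ports $R^h$ for the limit rays $R$ and $H(y_n)$ for the moving vertices $y$. If $E$ has star type, consider $H(U_J)$ for $J=\{n,n+1,\dots\}$ with the ports $R^h$. By \ref{attach} this is a model of a task. It avoids $X$; for the ports $H(y_n)$ this holds because any given $U_{n'}$ contains $y_n$ for almost all $n$. It also avoids the rays in $\cQ\setminus\cQ_j$. A limit ray $R$ first meets this model in $R^h$. The private ray for $y$ first meets it in $H(y_n)$, since no earlier vertex of $P_y$ lies in $U_n\cup N(U_n)$.

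Now apply \ref{C}. If $D_j$ consists of several pieces of star type, do so for each of them with the same $h$ and take the union. We obtain a model of $(D_j,w^j)$ in $H$ that is entered by $\cQ_j$ and avoids $X$ and all other rays of $\cN$. The interval $\cQ_j$ together with the next $n_0$ rays of $P$ on each side is a standard strip. So $(D_j,w^j)$ is $n_0$-available, and hence available.
\end{proof}

\subsection{Hordes}

Let $G_1,G_2,\dots$ be disjoint copies of $G$. We use the terms piece and task in each of these copies.

\begin{defn}[horde]
For $k\geq0$, a \emph{$k$-horde} consists of:
\begin{itemize}
\item finitely many available tasks $(D_1,w^1),\dots,(D_r,w^r)$, where the $D_i$ are separate pieces in $G_1,\dots,G_k$ with non-empty neighbourhoods,
\item a bounded model $F$ of $(G_1\cup\dots\cup G_k)-(D_1\cup\dots\cup D_r)$ in $\Gamma$,
\item a standard tuple $\cA$ whose rays meet $F$ exactly in their first vertices, and whose sequence of owners is the concatenation $w^1\cdots w^r$.
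\end{itemize}
Here a ray is owned by $v$ if it starts in $F(v)$. A horde with model $F'$ \emph{extends} this horde if $F\subseteq F'$ and $F(v)\subseteq F'(v)$ for all vertices $v$ represented in $F$.
\end{defn}

In the next two proofs, several tasks may at first share a ray. We resolve this by \emph{doubling} that ray, as follows. Suppose that $F$ is a bounded model and $\cA$ is a standard tuple of length $p$ whose rays meet $F$ exactly in their first vertices. By \ref{P} there is a transition after $F$ from $\cA$ to $(W_1,\dots,W_i,W_{i+2},\dots,W_{p+1})$. Far out, join its $i$th ray to a tail of $W_{i+1}$ by a path, where both the path and the tail avoid $F$ and the other rays. Add this path, and the $i$th ray up to it, to the tree in which that ray starts. We obtain a standard tuple of length $p+1$ in which the $i$th owner is repeated.

If the intervals $\cQ_j$ in \ref{S3} are sorted by their first and then by their last rays, their concatenation lists $\cQ$ in the order of $P$, with some rays repeated consecutively. So finitely many doublings provide each of the tasks $(D_j,w^j)$ with its own rays.

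\begin{lemma}[adding a vertex]\label{lem:vertex}
Every $k$-horde can be extended to a $k$-horde whose model represents a given vertex $z$ of $G_1\cup\dots\cup G_k$.
\end{lemma}

\begin{proof}
We may assume that $z\in D$ for a task $(D,w)$ of the horde. Write $\cA=\cA^-\cA^0\cA^+$, where $\cA^0$ is the part belonging to this task. Let $q$ and $n_0$ be given by Lemma \ref{lem:split}, and let $n>|\cA|+q+2n_0$. Take a standard strip $\cL\cM\cR$ showing that $(D,w)$ is $n$-available. Let $L$ be the last ray of $\cL$ and $R$ the first ray of $\cR$, and call the other rays of $\cL$ and $\cR$ \emph{outer}. By Lemma \ref{lem:rg}(ii), no ray of $\cM$ is adjacent to an outer ray in $\RG(\cL\cM\cR)$. So there is a finite set $X_1$ that meets every path from a ray of $\cM$ to an outer ray that avoids $L\cup R$.

Choose subtuples $\cL'$ of $\cL$ and $\cR'$ of $\cR$ with the same lengths as $\cA^-$ and $\cA^+$. Both $\cA$ and $\cL'\cM\cR'$ are standard, so there is a transition $\cT^-\cT^0\cT^+$ from the former to the latter after $F$. Let $H$ be a model of $(D,w)$ that is entered by $\cM$ and avoids $F$, $X_1$, the trace of this transition, and the rays of $\cL$ and $\cR$. Then $\cT^0$ enters $H$, while $\cT^-$ and $\cT^+$ avoid $H$. Root the ports where $\cT^0$ enters them and apply Lemma \ref{lem:split} to obtain $H^0$, $\cQ$ and the pieces $D_j$.

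We claim that $\cL\cQ\cR$ is a strip for some ordering of $\cQ$. Every component of $H$ contains a port and hence meets a ray of $\cM$. By the choice of $X_1$, no ray of $\cQ$ is therefore adjacent to an outer ray in $\RG(\cL\cQ\cR)$. Now apply \ref{R} to the strip $\cL\cR$. It shows that $\cL$ and $\cR$ are still paths in $\RG(\cL\cQ\cR)$, and that $L$ is joined to $R$ by a path whose inner vertices form a tuple $\cQ'$ of rays from $\cQ$. On the path $P:=\cL\cQ'\cR$, the rays $L$, $R$ and those of $\cQ'$ are $2m$-deep. By Lemma \ref{lem:rg}(ii), no ray of $\cQ\setminus\cQ'$ has a neighbour on $P$. As the ray graph is connected, $\cQ'$ contains all of $\cQ$, which proves the claim.

Since $\cL$ is standard, \ref{P} shows that all subtuples of $P$ of length at most $n$ are standard. Thus \ref{S3} applies. Moreover $\cL'\cQ\cR'$ is standard, and so is the tuple $\cT^-\cQ\cT^+$, which has the same tails.

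Add $H^0$ to $F$, joining each port to the tree of its owner by the initial segment of the corresponding ray of $\cT^0$. Replace $(D,w)$ by the tasks $(D_j,w^j)$, and replace $\cA$ by $\cT^-\cQ\cT^+$. After doubling the shared rays, we have the desired horde.
\end{proof}

\begin{lemma}[adding a copy]\label{lem:copy}
Every $k$-horde can be extended to a $(k+1)$-horde.
\end{lemma}

\begin{proof}
Let $q$ and $n_0$ be given by Lemma \ref{lem:split} for the piece $V(G_{k+1})$ and any of its vertices. Put $p:=|\cA|$, $\ell:=p+q+2n_0$ and $\cW:=(W_1,\dots,W_{p(q+1)})$.

Consider the finitely many tuples $\cS$ consisting of $p$ rays of $\cW$ in any order. If $\cS$ is standard, fix a transition $\cT_\cS$ from $\cA$ to $\cS$ after $F$. Let $X$ be a bounded set containing $F$, the traces of all $\cT_\cS$, and the set $X_0$ from Lemma \ref{lem:bounded}(iii). Enlarge $X$ so that no non-standard $\cS$ has a transition to $(W_1,\dots,W_p)$ after $X$. By composing transitions, we see:
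\begin{enumerate}[label=(\arabic*)]
\item\label{certify} If $\cS$ has a transition after $X$ to some standard tuple, then $\cS$ is standard.
\end{enumerate}

Let $N$ be given by Lemma \ref{lem:link}(ii) for $\cW$ and $X$. Take $N+b+2n_0+\ell^2$ disjoint models of $G_{k+1}$ that avoid $X$, and apply Lemma \ref{lem:split} to each. Each yields at least one ray, since otherwise $H^0$ would be a bounded model of $G$ avoiding $X_0$. Let $\cN$ consist of all these rays, and let $P$ be a path in $\RG(\cN)$ that misses at most $b$ of them.

The strip $P$ has more than $\ell^2$ rays and has a standard reordering. By the Erd\H{o}s--Szekeres theorem, some $\ell$ of its rays appear in that reordering in the order of $P$ or in the reverse order. After reversing $P$ if necessary, \ref{P} shows that all subtuples of $P$ of length at most $\ell$ are standard.

At least $N$ of our models have all their rays $n_0$-deep on $P$. By Lemma \ref{lem:link}(ii), there is a transition $\cT$ after $X$ from $\cW$ to a tuple of rays on $P$ that avoids one of these models, $H$ say. Let $H^0$, $\cQ$ and the $D_j$ belong to $H$. Then \ref{S3} applies to $H$ and $P$.

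The rays of $\cQ$ divide the rest of $P$ into at most $q+1$ intervals. One of these contains $p$ of the rays to which $\cT$ leads. List these $p$ rays in the order of $P$ as a tuple $\cS'$, and let $\cS$ be the tuple of those rays of $\cW$ that $\cT$ sends to $\cS'$. Since $\cS'$ is standard, so is $\cS$ by \ref{certify}. Composing $\cT_\cS$ with the relevant part of $\cT$ gives a transition $\cA'$ from $\cA$ to $\cS'$ after $F$. It avoids $H$, because $H$ avoids $\cT$ and $X$.

The rays of $\cS'$ and $\cQ$, in the order of $P$, form a standard tuple. In this tuple $\cS'$ and all $\cQ_j$ are intervals. Replace $\cS'$ by $\cA'$ in it, add $H^0$ to $F$, and insert the tasks $(D_j,w^j)$ before and after the old tasks according to their positions. Doubling the shared rays gives a $(k+1)$-horde.
\end{proof}

\subsection{Deducing the main theorems}

\thmmain*

\begin{proof}
Suppose not, and let $\Gamma$ be as above. Start with the empty $0$-horde and enumerate the vertices of $G_1\cup G_2\cup\dots$. By Lemmas \ref{lem:copy} and \ref{lem:vertex} there is a sequence of hordes, each extending the previous one, such that the model $F_n$ of the $n$th horde represents the first $n$ vertices.

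For each vertex $v$, the trees $F_n(v)$ increase with $n$, so their union is a tree. These trees are disjoint, and every edge is represented as soon as both its ends are. Hence $\bigcup_nF_n$ is a model of $G_1\cup G_2\cup\dots$ in $\Gamma$, contrary to the choice of $\Gamma$.
\end{proof}

\thmtw*

\begin{proof}
Such a graph has no half-grid minor, and it is rooted-wqo by Proposition \ref{prop:rooted}. So Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
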